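\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,array,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sp}[1]{\mathcal S^{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\Car}{\mathcal C}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Operator $\theta$-H\"older functions: a complete description}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A55; Secondary 47B10, 46L52, 42B35}
\keywords{Operator H\"older function, Schatten ideal, noncommutative $L_p$-space, Carleson condition}

\begin{document}

\begin{abstract}
Let $0<\theta<1$ and $0<p<\infty$. We find all functions $f$ on the line for which
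\[
 \|f(A)-f(B)\|_p\leq C\|A-B\|_{\theta p}^{\theta}
\]
holds for self-adjoint operators, in Schatten classes or in arbitrary semifinite von Neumann algebras. The new range is $\theta p\leq1$. The inequality holds if and only if $f$ is $\theta$-H\"older and its $B^{1/p}_{p,p}$-seminorm on every open set $\Omega$ is $O(|\Omega|^\theta)$. It is enough to test perturbations of rank one. This answers a question of Huang, Sukochev and Zanin. It also determines, for all $0<q<p<\infty$, the functions that turn $\Sp q$-perturbations of bounded operators into $\Sp p$-perturbations, a problem studied by Aleksandrov and Peller.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
Let $\M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. The spectral measure of a self-adjoint operator $A$ is written $E_A$. For a $\tau$-measurable operator $T$, let $\mu_t(T)$ be its singular value function, and put
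\[
 d(\lambda;T)=\tau\bigl(E_{|T|}(\lambda,\infty)\bigr),\qquad
 \|T\|_p^p=p\int_0^\infty\lambda^{p-1}d(\lambda;T)\,d\lambda .
\]
We shall use the following facts from \cite{FK}. For $\lambda,\lambda'\geq0$ and contractions $u,v$,
\[
 d(\lambda+\lambda';S+T)\leq d(\lambda;S)+d(\lambda';T),\qquad
 d(\lambda;uTv)\leq d(\lambda;T).
\]
For $p\leq1$, the functional $\|\cdot\|_p^p$ is subadditive. When $\M$ is the algebra of all bounded operators on a separable Hilbert space, $L_p(\M,\tau)$ is the Schatten class $\Sp p$.

Throughout, $0<\theta<1$. The space $\Lambda_\theta$ consists of the functions $f:\R\to\mathbb C$ with $\|f\|_{\Lambda_\theta}=\sup_{x\neq y}|f(x)-f(y)|\,|x-y|^{-\theta}<\infty$. The homogeneous Besov spaces are denoted by $\dot B^s_{r,u}$, and $\Delta_h^N$ is the $N$-th power of $\Delta_hf=f(\cdot+h)-f$.

The letter $\Omega$ always stands for a nonempty open subset of $\R$ of finite measure. If $J$ is an interval and $a\geq1$, then $aJ$ is the concentric interval of length $a|J|$. We write $\Omega^{(a)}$ for the union of the intervals $aI$, where $I$ runs over the components of $\Omega$. Thus $|\Omega^{(a)}|\leq a|\Omega|$, and $J\subset\Omega$ implies $aJ\subset\Omega^{(a)}$.

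Let $\D$ be the family of standard dyadic intervals $J=[x_J,x_J+|J|)$. A \emph{dyadic system} is an image of $\D$ under an increasing affine map. The parent of $J$ is $\widehat J$, and $\phi_J(x)=\phi((x-x_J)/|J|)$ for a function $\phi$. Constants hidden in $\lesssim$ depend only on $p$, $\theta$ and the wavelet fixed in Section~\ref{s2}.

\subsection{The operator H\"older problem}
Following \cite{HSZ}, call a continuous function $f$ \emph{operator $\theta$-H\"older for $\|\cdot\|_p$} if there is a constant $C$ such that
\begin{equation}\label{eq:H}
 \|f(A)-f(B)\|_p\leq C\|A-B\|_{\theta p}^{\theta}
\end{equation}
for every $(\M,\tau)$ and all self-adjoint $\tau$-measurable $A,B$. The first results of this kind concern $t^\theta$ and positive operators. They are the Powers--St\o rmer inequality \cite{PSt}, where $p=2$ and $\theta=1/2$, and the Birman--Koplienko--Solomyak inequality \cite{BKS}, where $p\geq1$.

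For $p=\infty$, every $f\in\Lambda_\theta$ satisfies \eqref{eq:H} \cite{AP1,NF}. Aleksandrov and Peller \cite{AP2} proved the same in Schatten classes for $\theta p>1$, and showed that it fails for $\theta p=1$. At that endpoint they proved that $f\in B^\theta_{\infty,1}$ is sufficient. They also showed that local membership in $B^{1/p}_{p,p}$ is necessary. The general problem behind their paper is to decide when $A-B\in\Sp q$ implies $f(A)-f(B)\in\Sp p$.

Ricard \cite{Ricard} proved \eqref{eq:H} for $|t|^\theta$ and $\sgn(t)|t|^\theta$ and all $p>0$. Huang, Sukochev and Zanin \cite{HSZ} extended this to Sobolev's class $S_{d,\theta}$, defined by the bounds $|f^{(k)}(t)|\leq C|t|^{\theta-k}$ for $0\leq k\leq d$, with $d=d(p)$. McDonald and Sukochev \cite{MS} gave sufficient conditions of Besov type. In particular, for $q=\theta p<1$ and $r=q/(1-q)$, they proved the weak type version of \eqref{eq:H} for $f\in\Lambda_\theta\cap\dot B^{\theta+1/r}_{r,\infty}$. Frank and Pushnitski \cite{FP} showed that the class $B^{1/p}_{p,p}\cap\mathrm{BMO}$ suffices for $f(A)-f(B)\in\Sp p$ under Kato smoothness assumptions on the perturbation.

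As far as we know, no necessary and sufficient condition was available for any pair with $\theta p\leq1$. In \cite[Question~1.1]{HSZ} one finds the following problem:
\begin{quote}
Describe the functions that are operator $\theta$-H\"older for $\|\cdot\|_p$ for every $p\in(0,\infty]$.
\end{quote}

\subsection{Main result}
For $0<p<\infty$, let $N$ be the least integer greater than $1/p$. Put
\[
 \mathcal E(f,\Omega)=\iint\limits_{h>0,\ [x,x+Nh]\subset\Omega}
 |\Delta_h^Nf(x)|^p\,\frac{dx\,dh}{h^2},
 \qquad
 [f]_{\theta,p}=\|f\|_{\Lambda_\theta}
 +\sup_\Omega\frac{\mathcal E(f,\Omega)^{1/p}}{|\Omega|^\theta}.
\]
Thus $\mathcal E(f,\Omega)$ is the sum of the $p$-th powers of the $B^{1/p}_{p,p}$-seminorms of $f$ on the components of $\Omega$.

\begin{theorem}\label{thm:main}
Let $0<\theta<1$, $0<p<\infty$, and let $f:\R\to\mathbb C$ be continuous. The following statements are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
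\item The function $f$ is operator $\theta$-H\"older for $\|\cdot\|_p$.
\item Inequality \eqref{eq:H} holds in $\Sp p$ for all bounded self-adjoint $A,B$ with $\operatorname{rank}(A-B)=1$.
\item $[f]_{\theta,p}<\infty$.
\end{enumerate}
The best constants in \textup{(i)} and \textup{(ii)} are comparable to $[f]_{\theta,p}$.
\end{theorem}

The two problems above are settled by the following corollaries.

\begin{corollary}\label{cor:all}
A continuous function is operator $\theta$-H\"older for $\|\cdot\|_p$ for every $p\in(0,\infty]$ if and only if it belongs to
\[
 \Lambda_\theta\cap\bigcap_{r>0}\dot B^{\theta+1/r}_{r,\infty}.
\]
\end{corollary}

\begin{corollary}\label{cor:AP}
Let $0<q<p<\infty$ and let $f$ be continuous. The implication
\[
 A-B\in\Sp q\ \Longrightarrow\ f(A)-f(B)\in\Sp p
\]
holds for all bounded self-adjoint $A,B$ if and only if $[\chi f]_{q/p,p}<\infty$ for every $\chi\in C_c^\infty(\R)$.
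\end{corollary}

Our approach comes from the solution of Arazy's conjecture by Huang and Sukochev \cite{HS}. They cut the spectrum into dyadic shells around the origin and group the resulting blocks by their lag $\ell$. A weak $(1,1)$ estimate and a rank bound give a strong estimate for each block. A geometric series for separated shells makes the sum over $\ell$ converge.

Here $f$ may be singular anywhere, so we use shells around every point at once. The weak $(1,1)$ estimate we need is a maximal inequality, proved by the method of Cuculescu \cite{Cu} and Mei \cite{Mei}. The rank bound is replaced by the fact that every block is a contraction.

Several other ingredients are borrowed. Wavelets were brought into this subject in \cite{MS}. Carleson conditions of fractional order on open sets appear in \cite{AB}. The averaging over dyadic systems is Petermichl's device \cite{Pet}. The proof of necessity adapts the arguments of Peller and Semmes for Hankel operators \cite{Peller,Semmes}.

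\subsection{Sharpness of the earlier conditions}
Suppose that $\theta p>1$. Then $N=1$ and $\mathcal E(f,I)\lesssim\|f\|_{\Lambda_\theta}^p|I|^{\theta p}$ for each interval $I$. Summing over components gives
\begin{equation}\label{eq:large}
 [f]_{\theta,p}\lesssim\|f\|_{\Lambda_\theta},\qquad \theta p>1.
\end{equation}
If $\theta p=1$, then $N=1$ and it is enough to consider intervals, because $\mathcal E(f,\cdot)$ is additive. Proposition~\ref{prop:besov} locates our class in the Besov scale. The table lists the outcome for $f\in\Lambda_\theta$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.17\textwidth}
>{\raggedright\arraybackslash}p{0.52\textwidth}
>{\raggedright\arraybackslash}p{0.23\textwidth}@{}}
\hline
\textbf{Exponents}&\textbf{When \eqref{eq:H} holds}&\textbf{Reference}\\
\hline
$\theta p>1$&Always.&\cite{AP2}; Proposition~\ref{prop:large}\\
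$\theta p=1$&Iff $\iint_{I\times I}|f(x)-f(y)|^p|x-y|^{-2}\,dx\,dy\leq C|I|$ for all intervals $I$.&Theorem~\ref{thm:main}\\
$\theta p<1$&Iff $\mathcal E(f,\Omega)\leq C|\Omega|^{\theta p}$ for all open sets $\Omega$.&Theorem~\ref{thm:main}\\
every $p$&Iff $f\in\dot B^{\theta+1/r}_{r,\infty}$ for all $r>0$.&Corollary~\ref{cor:all}\\
\hline
\end{tabular}
\end{center}

For $p=2$, the condition in the second row is Strichartz's description \cite{Str} of the functions whose half derivative lies in BMO. Hence, for $f\in\Lambda_{1/2}$, the Powers--St\o rmer type inequality $\|f(A)-f(B)\|_2^2\leq C\|A-B\|_1$ holds exactly when $(-d^2/dx^2)^{1/4}f\in\mathrm{BMO}$.

\section{The H\"older estimate for $0<p\leq1$}\label{s2}

From now on $q=\theta p$ and $[f]=[f]_{\theta,p}$. Unless stated otherwise, $q\leq1$. The restriction $p\leq1$ is imposed only in Theorem~\ref{thm:small}. For a sequence $b$ indexed by a dyadic system, set
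\[
 \|b\|_\Car^p=\sup_\Omega\ |\Omega|^{-q}\sum_{J\subset\Omega}|b_J|^p .
\]

Let $\gamma=\lceil8/p\rceil$ and $D=\gamma+3$, and fix any integer $M\geq4D$. Fix a real Daubechies wavelet $\psi\in C^M_c(\R)$ with $M$ vanishing moments, so that $(|J|^{-1/2}\psi_J)_{J\in\D}$ is an orthonormal basis of $L^2(\R)$. Choose an odd integer $a\geq7$ with $\operatorname{supp}\psi_J\subset aJ$. For $f\in\Lambda_\theta$, the coefficients $c_J=|J|^{-1}\int f\psi_J$ satisfy $|c_J|\lesssim\|f\|_{\Lambda_\theta}|J|^\theta$, and
\begin{equation}\label{eq:wavelet}
 f(x)-f(y)=\sum_{J\in\D}c_J\bigl(\psi_J(x)-\psi_J(y)\bigr).
\end{equation}
The series converges locally uniformly, and the sum of the moduli of its terms is $O(|x-y|^\theta)$; see \cite[Chapter~6]{Meyer}.

\begin{lemma}\label{lem:osc}
For $J$ in a dyadic system, let
\[
 o_J=\inf_{\deg P<N}\frac1{|J|}\int_{aJ}|f-P| .
\]
Then $\|o\|_\Car\lesssim[f]$, uniformly in the system. In particular, $\|c\|_\Car\lesssim[f]$.
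\end{lemma}

\begin{proof}
Let $P_J$ be a best approximation to $f$ in $L^p(aJ)$ by polynomials of degree less than $N$, and put $\varepsilon_J^p=|J|^{-1}\int_{aJ}|f-P_J|^p$. Whitney's inequality with the averaged modulus of smoothness, valid for all $p>0$ \cite[Chapter~12, \S5]{DL}, states that
\[
 \varepsilon_J^p\lesssim|J|^{-2}\iint_{h>0,\ [x,x+Nh]\subset aJ}|\Delta_h^Nf(x)|^p\,dx\,dh .
\]
For fixed $(x,h)$, the sum of $|J|^{-2}$ over the $J$ with $[x,x+Nh]\subset aJ$ is $O(h^{-2})$. Hence $\sum_{J\subset\Omega}\varepsilon_J^p\lesssim\mathcal E(f,\Omega^{(a)})$, and so $\|\varepsilon\|_\Car\lesssim[f]$. If $p\geq1$, then $o_J\lesssim\varepsilon_J$, which proves the first claim.

Let $p<1$. If $K\subset aK'$ and $|K'|\in\{|K|,2|K|\}$, then equivalence of quasi-norms on polynomials gives $\sup_K|P_K-P_{K'}|\lesssim\varepsilon_K+\varepsilon_{K'}$. Since $f$ is continuous, $P_K(x)\to f(x)$ as $K$ shrinks to $x$. By telescoping, on $aJ$ we have
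\[
 |f-P_J|\lesssim\varepsilon_J+\sum_{K\subset aJ,\ |K|\leq|J|}\varepsilon_K1_K .
\]
Therefore
\[
 o_J^p\lesssim\sum_{K\subset aJ,\ |K|\leq|J|}(|K|/|J|)^p\varepsilon_K^p .
\]
When we sum over $J\subset\Omega$, only intervals $K\subset\Omega^{(a)}$ occur, and each has a bounded total coefficient. This proves the first claim. The second follows from $|c_J|\lesssim o_J$.
\end{proof}

\begin{lemma}\label{lem:reduction}
Let $0<p<\infty$ and let $f$ be continuous. If \eqref{eq:H} holds whenever $\tau(1)<\infty$ and $A,B$ have finite spectra, then it holds in general with the same constant.
\end{lemma}

\begin{proof}
If $\tau(1)<\infty$ and $A,B$ are bounded, approximate them in the operator norm.

Next, let $\tau$ be semifinite and $A,B$ bounded. Take a net of projections $e_i\uparrow1$ of finite trace. The operators $T_i=f(e_iAe_i)-f(e_iBe_i)$ satisfy $\|T_i\|_p\leq C\|A-B\|_q^\theta$. They are uniformly bounded and converge strongly to $T=f(A)-f(B)$. If $e$ is a projection of finite trace, then $T_ie\to Te$ in $L_2$, and hence in $L_p$. It remains to use $\|T\|_p=\sup_e\|Te\|_p$.

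In general, put $V=A-B$, $A_n=AE_A[-n,n]$ and $B_n=A_n-VE_V[-n,n]$. Then $A_n\to A$ and $B_n\to B$ in measure. The continuous functional calculus preserves convergence in measure \cite{Tik}, so Fatou's lemma \cite[Theorem~3.5]{FK} applies.
\end{proof}

For the rest of this section and in Section~\ref{s3}, we assume that $\tau(1)<\infty$ and that $A,B$ have finite spectra. For $V=V^*\in\M$ and $\lambda>0$, define
\[
 R^V_\lambda(x)=\sup_{y,y'>0}
 d\Bigl(\lambda;\ \sqrt{yy'}\,(A-x-iy)^{-1}V(B-x-iy')^{-1}\Bigr).
\]
Since $d(\lambda;\cdot)$ is lower semicontinuous in the operator norm, the sets $\{R^V_\lambda>t\}$ are open.

\begin{proposition}\label{prop:max}
For $0<q\leq1$,
\[
 \int_0^\infty\bigl|\{R^V_\lambda>t\}\bigr|^q\,dt\leq C_q\lambda^{-q}\|V\|_q^q .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1:} We show that $\int_\R R^V_\lambda\leq C\lambda^{-1}\|V\|_1$, which is the case $q=1$.

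Write $V=GSG$, where $G=|V|^{1/2}$ and $S=\sgn V$. Consider the positive operator measure $m(F)=G(E_A(F)+E_B(F))G$. It has finite support, and $\tau(m(\R))=2\|V\|_1$.

For all sufficiently long $I\in\D$ we have $m(I)\leq\lambda|I|$. Above such a length put $e_I=1$ and $\pi_I=0$. Continue downwards by
\[
 \pi_I=1_{(\lambda|I|,\infty)}\bigl(e_{\widehat I}\,m(I)\,e_{\widehat I}\bigr),
 \qquad e_I=e_{\widehat I}-\pi_I .
\]
Then $e_Im(I)e_I\leq\lambda|I|$ and $\lambda|I|\tau(\pi_I)\leq\tau(\pi_Im(I))$. For each $x$, the projections $\pi_I$ with $I\ni x$ are pairwise orthogonal. Thus
\begin{equation}\label{eq:cuc}
 \lambda\sum_I|I|\tau(\pi_I)
 \leq\sum_{x\in\operatorname{supp}m}\tau\Bigl(m(\{x\})\sum_{I\ni x}\pi_I\Bigr)
 \leq2\|V\|_1 .
\end{equation}

Repeat the construction for the nested family $\{2^k([0,1)+j+(-1)^k/3):j,k\in\mathbb Z\}$. Let $e(x)$ be the infimum of the projections $e_I$, $I\ni x$, from both families. By \eqref{eq:cuc}, the function $\tau(1-e(x))$ has a majorant with integral at most $4\|V\|_1/\lambda$.

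Every bounded interval lies in a member of one of the two families that is at most six times as long. Hence $e(x)m([x-h,x+h])e(x)\leq12\lambda h$ for all $h>0$. The function $t\mapsto y/((t-x)^2+y^2)$ has integral $\pi$ and is a positive mixture of indicators of intervals centered at $x$. It follows that
\[
 \bigl\|\sqrt y\,(A-x-iy)^{-1}Ge(x)\bigr\|_\infty^2\leq6\pi\lambda,\qquad
 \bigl\|\sqrt{y'}\,e(x)G(B-x-iy')^{-1}\bigr\|_\infty^2\leq6\pi\lambda .
\]
The support of $V-Ge(x)Se(x)G$ has trace at most $2\tau(1-e(x))$. So $R^V_{6\pi\lambda}(x)\leq2\tau(1-e(x))$, and the claim follows.

\textbf{Step 2:} Let $q<1$. For $t>0$ put $V_t=VE_{|V|}[0,\mu_t(V)]$. The support of $V-V_t$ has trace at most $t$, so $R^V_\lambda\leq t+R^{V_t}_\lambda$. Moreover,
\[
 \|V_t\|_1\leq t\mu_t(V)+\int_t^\infty\mu_u(V)\,du\leq2t\sum_{k\geq0}2^k\mu_{2^kt}(V).
\]
By Step 1 and Chebyshev's inequality,
\[
 \bigl|\{R^V_\lambda>2t\}\bigr|^q\leq C\lambda^{-q}\sum_{k\geq0}2^{kq}\mu_{2^kt}(V)^q .
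\]
Integration in $t$ gives the result, because $\sum_k2^{k(q-1)}<\infty$.
\end{proof}

\begin{corollary}\label{cor:embedding}
For every sequence $b$ indexed by a dyadic system,
\[
 \sum_J|b_J|^p\inf_JR^V_\lambda\lesssim\lambda^{-q}\|b\|_\Car^p\|V\|_q^q .
\]
\end{corollary}

\begin{proof}
The left side is at most $\int_0^\infty\sum_{J\subset\{R^V_\lambda>t\}}|b_J|^p\,dt$. Apply the definition of $\|b\|_\Car$ and Proposition~\ref{prop:max}.
\end{proof}

\begin{theorem}\label{thm:small}
If $0<p\leq1$, then $\|f(A)-f(B)\|_p\lesssim[f]\,\|A-B\|_q^\theta$.
\end{theorem}

\begin{proof}
Let $\kappa(x)=(x+i)/(x-i)$. Since $\psi\in C_c^M$, we can write $\psi=\sum_{n\in\mathbb Z}\alpha_n\kappa^n$ with $|\alpha_n|\lesssim(1+|n|)^{-M}$. For unitaries $U,W$ we have $\|U^n-W^n\|_p^p\leq|n|\,\|U-W\|_p^p$. As $Mp>2$, this gives
\[
 \|\psi_J(A)-\psi_J(B)\|_p\lesssim\|\kappa_J(A)-\kappa_J(B)\|_p=2\|T_J\|_p .
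\]
Here $V=A-B$, $z_J=x_J+i|J|$ and $T_J=|J|(A-z_J)^{-1}V(B-z_J)^{-1}$. The operator $2T_J$ is, up to a unimodular factor, a difference of two unitaries, so $\|T_J\|_\infty\leq1$.

For $x\in J$ and $t\in\R$ we have $|t-x-i|J||\leq2|t-z_J|$. Hence $d(\lambda;T_J)\leq\inf_JR^V_{\lambda/4}$. By \eqref{eq:wavelet} and Corollary~\ref{cor:embedding},
\begin{align*}
 \|f(A)-f(B)\|_p^p
 &\lesssim\int_0^1\lambda^{p-1}\sum_J|c_J|^p\,d(\lambda;T_J)\,d\lambda\\
 &\lesssim\|c\|_\Car^p\|V\|_q^q\int_0^1\lambda^{p-q-1}\,d\lambda .
\end{align*}
The last integral is finite because $q<p$. Lemma~\ref{lem:osc} completes the proof.
\end{proof}

\section{The H\"older estimate for $1<p<\infty$}\label{s3}

For $p>1$ the functional $\|\cdot\|_p^p$ is no longer subadditive. We recover an estimate by a sum of $p$-th powers after fixing the lag between the two spectral intervals.

\begin{theorem}\label{thm:middle}
If $1<p\leq1/\theta$, then $\|f(A)-f(B)\|_p\lesssim[f]\,\|A-B\|_q^\theta$.
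\end{theorem}

In this section $N=1$, $V=A-B$ and $s=\min\{p,2\}$. For a half-open interval $I$, let $I^-$ and $I^+$ be its first and last quarters. Let $f_I$ be the mean of $f$ over $I$.

\begin{lemma}\label{lem:average}
The operator $Y=f(A)-f(B)$ is an absolute constant times an average, over dyadic systems $\D'$, of the finite sums
\[
 \sum_{I\in\D'}\bigl(E_A(I^-)YE_B(I^+)+E_A(I^+)YE_B(I^-)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\chi_I$ be the indicator of $(I^-\times I^+)\cup(I^+\times I^-)$. If $\chi_I(x,y)\neq0$, then $|x-y|\leq|I|\leq2|x-y|$. By affine invariance,
\[
 \int_0^\infty\!\!\int_\R\chi_{[u,u+r)}(x,y)\,\frac{du\,dr}{r^2}=c_0,\qquad x\neq y,
\]
for an absolute constant $c_0\in(0,\infty)$. Let $F$ be the union of the spectra of $A$ and $B$, and choose $n$ with $2^n\geq2\operatorname{diam}F$. Put $\D^{\sigma,t}=\{\sigma(I+2^nt):I\in\D\}$. Substituting $r=\sigma2^k$, we obtain
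\[
 \int_1^2\!\!\int_0^1\sum_{I\in\D^{\sigma,t}}\chi_I(x,y)\,dt\,\frac{d\sigma}\sigma=c_0
\]
for all distinct $x,y\in F$. Multiply by $(f(x)-f(y))E_A(\{x\})E_B(\{y\})$ and sum over $x$ and $y$.
\end{proof}

Fix a dyadic system $\D'$ and a lag $\ell\geq2$. For $J\in\D'$, let $I(J)$ be the ancestor of $J$ of length $2^\ell|J|$. Define
\[
 \mathcal J_\ell=\{J\in\D':J\subset I(J)^-\},\qquad
 Z_J=E_A(J)E_B\bigl(I(J)^+\bigr),\quad J\in\mathcal J_\ell .
\]
Each $Z_J$ is a contraction, and only finitely many are nonzero.

\begin{lemma}[Separated blocks]\label{lem:blocks}
For every sequence $b$ supported on $\mathcal J_\ell$,
\[
 \sum_{J\in\mathcal J_\ell}|b_J|^p\|Z_J\|_s^s\lesssim2^{-q\ell/2}\|b\|_\Car^p\|V\|_q^q .
\]
\end{lemma}

\begin{proof}
Fix $J\in\mathcal J_\ell$. Write $I=I(J)$, let $\xi$ be the midpoint of $I^+$, and put $W_J=|I|^{-1}E_A(J)VE_B(I^+)$. Then $(A-\xi)Z_J-Z_J(B-\xi)=|I|W_J$. Hence $Z_J=uW_J+uZ_Jv$, where
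\[
 u=|I|(A-\xi)^{-1}E_A(J),\qquad v=|I|^{-1}(B-\xi)E_B(I^+).
\]
Since $\|u\|_\infty\leq8/5$ and $\|v\|_\infty\leq1/8$, we get
\[
 d(\lambda;Z_J)\leq d(\lambda/4;W_J)+d(2\lambda;Z_J).
\]
Multiply by $s\lambda^{s-1}$ and integrate over $(0,1)$. The left side becomes $\|Z_J\|_s^s$, and the last term contributes $2^{-s}\|Z_J\|_s^s$. Thus
\begin{equation}\label{eq:ZW}
 \|Z_J\|_s^s\lesssim\int_0^1\lambda^{s-1}d(\lambda;W_J)\,d\lambda .
\end{equation}

Let $x\in J$. Then
\[
 \|E_A(J)(A-x-i|J|)\|_\infty\leq\sqrt2\,|J|,\qquad
 \|(B-x-i|I|)E_B(I^+)\|_\infty\leq\sqrt2\,|I| .
\]
So $W_J$ is obtained from
\[
 2^{1-\ell/2}\sqrt{|I||J|}\,(A-x-i|J|)^{-1}V(B-x-i|I|)^{-1}
\]
by multiplying on both sides by contractions. This shows that $d(\lambda;W_J)\leq\inf_JR^V_{2^{\ell/2-1}\lambda}$. By \eqref{eq:ZW} and Corollary~\ref{cor:embedding}, the sum in the statement is at most a constant times
\[
 2^{-q\ell/2}\|b\|_\Car^p\|V\|_q^q\int_0^1\lambda^{s-q-1}\,d\lambda .
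\]
The integral converges because $s>1\geq q$.
\end{proof}

For $p>2$ we need Musat's interpolation theorem \cite{Musat}. Let $\E_0,\E_1,\dots$ be the conditional expectations of an increasing filtration in a von Neumann algebra with a normalized trace, and put $\E_{-1}=0$. Define
\[
 \|T\|_c^2=\sup_k\bigl\|\E_k|T-\E_{k-1}T|^2\bigr\|_\infty,\qquad
 \|T\|_{\mathrm{BMO}}=\max\{\|T\|_c,\|T^*\|_c\}.
\]
The theorem states that $[\mathrm{BMO},L_2]_{2/p}=L_p$ for $2<p<\infty$, with constants depending only on $p$.

\begin{lemma}[Fixed lag]\label{lem:lag}
For all scalars $b_J$,
\[
 \Bigl\|\sum_{J\in\mathcal J_\ell}b_JZ_J\Bigr\|_p
 \lesssim\ell\,\Bigl(\sum_{J\in\mathcal J_\ell}|b_J|^p\|Z_J\|_s^s\Bigr)^{1/p}.
\]
\end{lemma}

\begin{proof}
The rectangles $J\times I(J)^+$, $J\in\mathcal J_\ell$, are pairwise disjoint. Indeed, if $(x,y)$ lies in such a rectangle, then $I(J)$ is the smallest interval of $\D'$ containing $x$ and $y$. Hence the map
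\[
 (T_J)\mapsto\sum_JE_A(J)T_JE_B(I(J)^+)
\]
is a contraction from $\ell^r(L_r)$ to $L_r$ for $r=1$ and $r=2$. Interpolation proves the lemma for $p\leq2$.

Let $p>2$. Split the generations of $\D'$ into $\ell$ residue classes modulo $\ell$. It suffices to prove the estimate for one class, without the factor $\ell$. So let $\D_0,\dots,\D_n$ be generations whose lengths increase by the factor $2^\ell$. We sum over the $J\in\mathcal J_\ell$ that belong to $\D_0\cup\dots\cup\D_{n-1}$.

We work in $M_2(\M)$. Its trace may be normalized, since the inequality is homogeneous in $\tau$. Put
\[
 P_I=E_A(I)\oplus E_B(I),\qquad X=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
 \E_kT=\sum_{I\in\D_k}P_ITP_I,
\]
and let $\E_k$ be the identity for $k>n$. These are the conditional expectations of an increasing filtration. The only nonzero entry of $P_JXP_{I(J)^+}$ is $Z_J$.

Let $|\beta_J|\leq1$. For $1\leq k\leq n$, set
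\[
 X_k=\E_kX-\E_{k-1}X,\qquad
 G_k=\sum_{J\in\mathcal J_\ell\cap\D_{k-1}}\beta_JP_J,\qquad
 Q_k=\sum_{I\in\D_k}P_{I^+}.
\]
The contractions $G_k$ and $Q_k$ are central in the range of $\E_{k-1}$, and $G_kQ_k=0$. Therefore
\[
 Y_k:=G_kX_kQ_k=\sum_{J\in\mathcal J_\ell\cap\D_{k-1}}\beta_JP_JXP_{I(J)^+}
\]
is a martingale difference sequence, and
\[
 \|Y_k\|_\infty\leq2,\qquad
 \E_{k-1}|Y_k|^2\leq\E_{k-1}|X_k|^2,\qquad
 \E_{k-1}|Y_k^*|^2\leq\E_{k-1}|X_k^*|^2 .
\]
It follows that
\[
 \E_k\Bigl|\sum_{j\geq k}Y_j\Bigr|^2=|Y_k|^2+\E_k\sum_{j>k}|Y_j|^2\leq4+\E_k|X|^2\leq5,
\]
and likewise for the adjoints. So $\|\sum_kY_k\|_{\mathrm{BMO}}\leq\sqrt5$.

Consider the entire function
\[
 F(z)=\sum_{b_J\neq0}\frac{b_J}{|b_J|}\,|b_J|^{pz/2}P_JXP_{I(J)^+}.
\]
We have just proved that $\|F(it)\|_{\mathrm{BMO}}\leq\sqrt5$. By disjointness of the rectangles, $\|F(1+it)\|_2^2=\sum_J|b_J|^p\|Z_J\|_2^2$. Musat's theorem gives the required bound for $\|F(2/p)\|_p$.
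\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:middle}]
By Lemma~\ref{lem:average}, it suffices to estimate the sum attached to one dyadic system. In the terms indexed by $I$, write $Y=(f-f_I)(A)-(f-f_I)(B)$. This produces four sums. They pass into each other on exchanging $I^-$ with $I^+$, or on exchanging $A$ with $B$ and taking adjoints. We therefore treat only
\[
 Z=\sum_{I\in\D'}(f-f_I)(A)E_A(I^-)E_B(I^+).
\]
For $J\in\mathcal J_\ell$, put $b^{(\ell)}_J=f_J-f_{I(J)}$ if $\ell=2$, and $b^{(\ell)}_J=f_J-f_{\widehat J}$ if $\ell>2$. All these means are taken over subsets of $7J$, so $|b_J^{(\ell)}|\lesssim o_J$. By Lemma~\ref{lem:osc}, $\|b^{(\ell)}\|_\Car\lesssim[f]$.

Since $f$ is continuous,
\[
 (f-f_I)1_{I^-}=\sum_{\ell\geq2}\ \sum_{J\subset I^-,\ |J|=2^{-\ell}|I|}b^{(\ell)}_J1_J
\]
uniformly. Hence $Z=\sum_{\ell\geq2}\sum_{J\in\mathcal J_\ell}b_J^{(\ell)}Z_J$. Lemmas~\ref{lem:blocks} and~\ref{lem:lag} yield
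\[
 \|Z\|_p\lesssim\sum_{\ell\geq2}\ell\,2^{-\theta\ell/2}\,[f]\,\|V\|_q^\theta
 \lesssim[f]\,\|V\|_q^\theta .\qedhere
\]
\end{proof}

The remaining range is due to Aleksandrov and Peller \cite{AP2} for Schatten classes. We record a short proof for general traces.

\begin{proposition}\label{prop:large}
If $1<q<\infty$, then $\|f(A)-f(B)\|_p\lesssim\|f\|_{\Lambda_\theta}\|A-B\|_q^\theta$.
\end{proposition}

\begin{proof}
Assume $\|f\|_{\Lambda_\theta}=1$ and fix $r=(1+q)/2$. For $\delta>0$, let $g(x)$ be the mean of $f$ over $[x,x+\delta]$. Then $\|f-g\|_\infty\leq\delta^\theta$ and $\|g'\|_\infty\leq\delta^{\theta-1}$. Put $V'=VE_{|V|}(\delta,\infty)$ and $A'=B+V'$.

The case $p=\infty$ of \eqref{eq:H} \cite{AP1,NF} gives $\|f(A)-f(A')\|_\infty\lesssim\delta^\theta$. Lipschitz functions are operator Lipschitz in $L_r$ \cite{PS}, so $\|g(A')-g(B)\|_r\lesssim\delta^{\theta-1}\|V'\|_r$. Consequently, for a suitable $C$,
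\[
 d\bigl(C\delta^\theta;f(A)-f(B)\bigr)\lesssim\delta^{-r}\int_{\{t:\,\mu_t(V)>\delta\}}\mu_t(V)^r\,dt .
\]
Multiply by $\delta^{q-1}$ and integrate in $\delta$.
\end{proof}

\section{Necessity of the condition in Theorem~\ref{thm:main}}\label{s4}

Let $f\in\Lambda_\theta$. For bounded $\Omega$, let $\Psi_{f,\Omega}$ be the integral operator on $L^2(\Omega)$ with kernel $(f(x)-f(y))/(x-y)$. We write
\[
 Hu(x)=\mathrm{p.v.}\!\int\frac{u(y)}{x-y}\,dy .
\]
The first lemma uses the usual passage from commutators to differences through the Cayley transform.

\begin{lemma}\label{lem:rankone}
Let $\Omega\subset[-R,R]$. There are self-adjoint operators $A,B$ of norm at most $R$ such that $\operatorname{rank}(A-B)=1$, $\|A-B\|_\infty\leq|\Omega|$ and
\[
 \|\Psi_{f,\Omega}\|_p\leq\pi\|f(A)-f(B)\|_p .
\]
\end{lemma}

\begin{proof}
Let $A$ be multiplication by $x$ on $L^2(\Omega)$, and let $X$ be the compression of $(i/\pi)H$ to this space. Then $X$ is a self-adjoint contraction. The commutator $[A,X]$ has rank one and norm $|\Omega|/\pi$, while $[f(A),X]=(i/\pi)\Psi_{f,\Omega}$.

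Put $U=(X+i)(X-i)^{-1}$ and $B=UAU^*$. For every bounded $T$,
\[
 UTU^*-T=2i(X-i)^{-1}[T,X](X-i)^{-1}U^* .
\]
Apply this to $T=A$ and to $T=f(A)$, and use $\|(X-i)^{-1}\|_\infty\leq1$ and $\|X-i\|_\infty\leq\sqrt2$.
\end{proof}

\begin{proposition}\label{prop:test}
Let $q\leq1$ and $f\in\Lambda_\theta$. If $\|\Psi_{f,\Omega}\|_p\leq\Theta|\Omega|^\theta$ for all bounded $\Omega$, then $\|c\|_\Car\lesssim\Theta$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} We introduce a majorant of $c$. For $J,K\in\D$, let
\[
 \rho(J,K)=\frac{|J|+|K|+|x_J-x_K|}{\min\{|J|,|K|\}},\qquad
 c_J^*=\sup_K\rho(J,K)^{-\gamma}|c_K| .
\]
One checks directly that $\rho(I,K)\leq\rho(I,J)\rho(J,K)$. Also, for fixed $J$ and $n\geq1$, there are $O(n^2)$ intervals $K$ with $\rho(J,K)\leq n$, and all of them lie in $3nJ$.

Call $\phi\in C^D(\R)$ a \emph{molecule} if it has $D$ vanishing moments and $|\phi^{(j)}(x)|\leq(1+|x|)^{-3D}$ for $0\leq j\leq D$. For a molecule,
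\[
 \Bigl|\int\phi_J\psi_K\Bigr|\lesssim|J|\rho(J,K)^{-D}.
\]
To see this, subtract from the factor of larger scale its Taylor polynomial of degree $D-1$ at the left endpoint of the shorter interval. Since $\sum_K\rho(J,K)^{-3}\lesssim1$, formula \eqref{eq:wavelet} now gives
\begin{equation}\label{eq:molecule}
 \Bigl|\int f\phi_J\Bigr|\lesssim|J|\,c_J^* .
\end{equation}

\textbf{Step 2:} We build a test matrix whose diagonal is close to $c$. For $u,v\in C_c^1$, put $\Pi(u,v)=uHv+vHu$. Then
\[
 \iint\frac{f(x)-f(y)}{x-y}\,u(x)v(y)\,dx\,dy=\int f\,\Pi(u,v).
\]
The same identity holds with $x^j$ in place of $f$. It shows that $\Pi(u,v)$ has $M$ vanishing moments whenever $u$ does.

Take a nonzero $\eta\geq0$ in $C_c^\infty(1,2)$. Integration by parts gives
\[
 H\eta^{(M)}(0)=-M!\int\eta(y)y^{-M-1}\,dy\neq0 .
\]
Let $v_0$ be the multiple of $\eta^{(M)}$ with $Hv_0(0)=1$. For $L\geq1$ put $v=v_0(\cdot/L)$, and define
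\[
 g_{IJ}=(|I||J|)^{-1/2}\int f\,\Pi(\psi_I,v_J),\qquad I,J\in\D .
\]
Below, $C_L$ denotes constants that may also depend on $L$.

The functions $\psi,v,H\psi,Hv$ and their derivatives of order at most $D$ are bounded by $C_L(1+|x|)^{-M}$. If $|J|\leq|I|$ and $x=x_J+t|J|$, then
\[
 1+\frac{|x_I-x_J|}{|I|}\leq(1+|t|)\Bigl(1+\frac{|x-x_I|}{|I|}\Bigr).
\]
As $M\geq3D+\gamma$, each of $\Pi(\psi_I,v_J)$ and $\Pi(\psi_J,v_I)$ has the form $C_L(1+|x_I-x_J|/|I|)^{-\gamma}\phi_J$ with a molecule $\phi$. By \eqref{eq:molecule},
\begin{equation}\label{eq:off}
 |g_{IJ}|+|g_{JI}|\leq C_L\Bigl(\frac{|J|}{|I|}\Bigr)^{1/2}
 \Bigl(1+\frac{|x_I-x_J|}{|I|}\Bigr)^{-\gamma}c_J^*,\qquad|J|\leq|I| .
\end{equation}

For the diagonal, we write
\[
 \Pi(\psi,v)-\psi=\psi\cdot(Hv_0-1)(\cdot/L)+v_0(\cdot/L)\,H\psi .
\]
Both $Hv_0-1$ and $v_0$ vanish at $0$ and have bounded derivatives. So the right side is $C/L$ times a molecule, with $C$ independent of $L$. Hence
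\begin{equation}\label{eq:diag}
 |g_{JJ}-c_J|\lesssim L^{-1}c_J^* .
\end{equation}

\textbf{Step 3:} We prove that for each $\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{equation}\label{eq:absorb}
 \sum_{J\in\mathcal F}|c_J|^p\leq C_\varepsilon\Theta^p|\Omega|^q+\varepsilon\sum_{J\in\mathcal F}(c_J^*)^p
\end{equation}
for every $\Omega$ and every finite family $\mathcal F\subset\D$ of subintervals of $\Omega$.

The system $(|J|^{-1/2}\psi_J)$ is orthonormal. The system $(|J|^{-1/2}v_J)$ is a Bessel sequence, since $v\in C_c^1$ has mean zero. For $J\in\mathcal F$, all these functions are supported in one bounded open set $\Omega'$ with $|\Omega'|\leq C_L|\Omega|$. Therefore, for every $\mathcal G\subset\mathcal F$,
\begin{equation}\label{eq:matrix}
 \|(g_{IJ})_{I,J\in\mathcal G}\|_p\leq C_L\|\Psi_{f,\Omega'}\|_p\leq C_L\Theta|\Omega|^\theta .
\end{equation}

If $p\geq1$, the $\ell^p$-norm of the diagonal of a matrix is at most its $\Sp p$-norm. Then \eqref{eq:absorb} follows from \eqref{eq:diag} and \eqref{eq:matrix} with $L$ large.

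Let $p<1$. Split $\mathcal F$ into $n^2$ classes $\mathcal G$ by assigning to $[2^kj,2^k(j+1))$ the residues of $k$ and $j$ modulo $n$. In each class,
\[
 \sum_{J\in\mathcal G}|g_{JJ}|^p\leq\|(g_{IJ})_{I,J\in\mathcal G}\|_p^p+\sum_{I,J\in\mathcal G,\ I\neq J}|g_{IJ}|^p .
\]
Suppose that $I\neq J$ are in the same class and $|J|\leq|I|$. Then either $|I|\geq2^n|J|$, or $|I|=|J|$ and $|x_I-x_J|\geq n|J|$. Since $\gamma p\geq8$, estimates \eqref{eq:off} and \eqref{eq:matrix} give
\[
 \sum_{J\in\mathcal F}|g_{JJ}|^p\leq C_Ln^2\Theta^p|\Omega|^q+\frac{C_L}n\sum_{J\in\mathcal F}(c_J^*)^p .
\]
Combine this with \eqref{eq:diag}, choosing first $L$ and then $n$. This proves \eqref{eq:absorb}.

\textbf{Step 4:} We absorb the last term of \eqref{eq:absorb}. For $T\geq1$, put
\[
 w(J)=\min\bigl\{1,T\rho(J,[0,1))^{-4}\bigr\},\qquad
 \|b\|_w^p=\sup_\Omega|\Omega|^{-q}\sum_{J\subset\Omega}w(J)|b_J|^p .
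\]
We have $\sum_Jw(J)<\infty$, and $|c_J|^p\lesssim\|f\|_{\Lambda_\theta}^p|\Omega|^q$ for $J\subset\Omega$. So $\|c\|_w<\infty$.

Next, $w(J)\leq\rho(J,K)^4w(K)$. Grouping the pairs with $2^{k-1}<\rho(J,K)\leq2^k$, we obtain
\begin{align*}
 \sum_{J\subset\Omega}w(J)(c_J^*)^p
 &\leq\sum_{J\subset\Omega}\sum_K\rho(J,K)^{-4}w(K)|c_K|^p\\
 &\lesssim\sum_{k\geq1}2^{-2k}\sum_{K\subset\Omega^{(3\cdot2^k)}}w(K)|c_K|^p
 \lesssim|\Omega|^q\|c\|_w^p .
\end{align*}
Thus $\|c^*\|_w\lesssim\|c\|_w$, uniformly in $T$.

Apply \eqref{eq:absorb} to the finite families $\{J\subset\Omega:w(J)>t\}$ and integrate over $t\in(0,1)$. This gives
\[
 \|c\|_w^p\leq C_\varepsilon\Theta^p+\varepsilon\|c^*\|_w^p .
\]
For small $\varepsilon$ it follows that $\|c\|_w\lesssim\Theta$. Finally, let $T\to\infty$.
\end{proof}

\begin{lemma}\label{lem:differences}
If $q\leq1$ and $f\in\Lambda_\theta$, then $\mathcal E(f,\Omega)\lesssim\|c\|_\Car^p|\Omega|^q$.
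\end{lemma}

\begin{proof}
Assume $\|c\|_\Car=1$. The boxes $W_I=I\times[|I|,2|I|)$, $I\in\D$, partition the half-plane. If $(x,h)\in W_I$ and $[x,x+Nh]\subset\Omega$, then $I\subset\Omega':=\Omega^{(3)}$. By \eqref{eq:wavelet}, $\Delta_h^Nf(x)=\sum_{k\in\mathbb Z}F_k(x,h)$, where
\[
 F_k(x,h)=\sum_{|K|=2^k|I|}c_K\Delta_h^N\psi_K(x),\qquad(x,h)\in W_I .
\]
At each point this sum has boundedly many nonzero terms, and $|\Delta_h^N\psi_K|\lesssim\min\{1,2^{-kN}\}$. Put
\[
 S_k=\sum_{I\subset\Omega'}\iint_{W_I}|F_k|^p\,\frac{dx\,dh}{h^2}.
\]

Let $k\leq0$. Only intervals $K\subset(\Omega')^{(C)}$ contribute to $S_k$. For each $h$, the support of $\Delta_h^N\psi_K$ has measure $O(|K|)$. So $K$ contributes $O(2^k|c_K|^p)$, and $S_k\lesssim2^k|\Omega|^q$.

Let $k>0$. Then $S_k\lesssim2^{-kNp}\sum_K\nu_K|c_K|^p$, where $\nu_K\leq C2^k$ is the number of intervals $I\subset\Omega'\cap CK$ of length $2^{-k}|K|$. If $\nu_K\geq j\geq1$, the Hardy--Littlewood maximal function of $1_{\Omega'}$ is at least $j2^{-k}/C$ on $K$. All such $K$ therefore lie in an open set of measure $O(2^k|\Omega|/j)$. Hence
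\[
 S_k\lesssim2^{-kNp}\sum_{1\leq j\leq C2^k}(2^k|\Omega|/j)^q\lesssim k\,2^{k(1-Np)}|\Omega|^q .
\]
Since $Np>1$, we can sum over $k$, by Minkowski's inequality if $p\geq1$ and by subadditivity if $p<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement (iii) implies (i) by Lemma~\ref{lem:reduction}, Theorems~\ref{thm:small} and~\ref{thm:middle}, and Proposition~\ref{prop:large}. Clearly (i) implies (ii).

Assume (ii), with constant $C$. Taking for $A$ and $B$ two multiples of a rank one projection gives $\|f\|_{\Lambda_\theta}\leq C$. If $q>1$, then (iii) follows from \eqref{eq:large}. If $q\leq1$, Lemma~\ref{lem:rankone} gives $\|\Psi_{f,\Omega}\|_p\leq\pi C|\Omega|^\theta$ for all bounded $\Omega$. Then $[f]\lesssim C$ by Proposition~\ref{prop:test} and Lemma~\ref{lem:differences}.
\end{proof}

\section{Final remarks}

We first compare the criterion with the Besov scale. Let $f\in\Lambda_\theta$ and $r>0$. If the order $M$ of the wavelet is large enough in terms of $r$, the wavelet description of Besov spaces (see \cite{Kyr,MS}) says that $f\in\dot B^{\theta+1/r}_{r,\infty}$ if and only if
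\begin{equation}\label{eq:besov}
 \sup_{k\in\mathbb Z}2^{-k\theta}\bigl\|(c_J)_{|J|=2^k}\bigr\|_{\ell^r}<\infty .
\end{equation}

\begin{proposition}\label{prop:besov}
Let $\theta p\leq1$ and $f\in\Lambda_\theta$, and define $r_0\in(0,\infty]$ by $1/r_0=1/p-\theta$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f\in\dot B^{\theta+1/r}_{r,\infty}$ for some $r<r_0$, then $f$ is operator $\theta$-H\"older for $\|\cdot\|_p$.
\item If $f$ is operator $\theta$-H\"older for $\|\cdot\|_p$, then $f\in\dot B^{\theta+1/r}_{r,\infty}$ for every $r>r_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main} and Lemmas~\ref{lem:osc} and~\ref{lem:differences}, the operator H\"older property is equivalent to $\|c\|_\Car<\infty$, for any admissible wavelet.

(i) Condition \eqref{eq:besov} weakens as $r$ grows, so we may assume $p\leq r<r_0$. By H\"older's inequality,
\[
 \sum_{J\subset\Omega,\ |J|=2^k}|c_J|^p\leq C2^{kq}\bigl(2^{-k}|\Omega|\bigr)^{1-p/r}.
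\]
Since $1-p/r<q$, the sum over the $k$ with $2^k\leq|\Omega|$ is $O(|\Omega|^q)$.

(ii) Suppose that $n$ intervals of length $2^k$ satisfy $|c_J|\geq t2^{k\theta}$. Taking for $\Omega$ the union of the interiors of their doubles gives $nt^p\leq Cn^q$. Thus $t\leq Cn^{-1/r_0}$, which implies \eqref{eq:besov} for $r>r_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Since $r_0\to0$ as $p\to0$, necessity follows from Proposition~\ref{prop:besov}(ii). Sufficiency follows from part (i) when $\theta p\leq1$, and from Theorem~\ref{thm:main} and \eqref{eq:large} when $1<\theta p<\infty$. For $p=\infty$ it follows from \cite{AP1,NF} and the last step in the proof of Lemma~\ref{lem:reduction}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AP}]
Put $\theta=q/p$. For sufficiency, choose $\chi$ equal to $1$ on the spectra of $A$ and $B$, and apply Theorem~\ref{thm:main} to $\chi f$.

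Conversely, suppose that the implication holds for $f$. It holds for every $\chi\in C_c^\infty$ by Corollary~\ref{cor:all}. The identity
\[
 (\chi f)(A)-(\chi f)(B)=\chi(A)\bigl(f(A)-f(B)\bigr)+\bigl(\chi(A)-\chi(B)\bigr)f(B)
\]
shows that it holds for $g=\chi f$. Let $\operatorname{supp}g\subset[-R/2,R/2]$.

We claim that, for some $\varepsilon>0$,
\[
 \|g(A)-g(B)\|_p^p\leq\varepsilon^{-1}\|A-B\|_q^q
\]
whenever $\|A\|_\infty,\|B\|_\infty\leq R$ and $\|A-B\|_q^q\leq\varepsilon$. Otherwise there are pairs $(A_n,B_n)$ of norm at most $R$ with
\[
 \delta_n=\|A_n-B_n\|_q^q\leq2^{-n},\qquad\|g(A_n)-g(B_n)\|_p^p>2^n\delta_n .
\]
The direct sum in which the $n$-th pair occurs $\lfloor2^{-n}/\delta_n\rfloor$ times then violates the implication.

Divide the segment from $A$ to $B$ into boundedly many equal parts. The claim then gives statement (ii) of Theorem~\ref{thm:main} for $g$ and operators of norm at most $R$. In particular $g\in\Lambda_\theta$, which by \eqref{eq:large} finishes the proof when $q>1$.

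Let $q\leq1$. Lemma~\ref{lem:rankone} gives $\|\Psi_{g,\Omega}\|_p\leq C|\Omega|^\theta$ for $\Omega\subset(-R,R)$. For a general bounded $\Omega$, put $\Omega_0=\Omega\cap(-R,R)$ and $\Omega_1=\Omega\setminus\Omega_0$. The kernel of $\Psi_{g,\Omega}$ is symmetric and vanishes on $\Omega_1\times\Omega_1$. On $\Omega_0\times\Omega_1$ it equals
\[
 -\sum_{k\geq0}g(x)x^ky^{-k-1}.
\]
The $k$-th term has rank at most one and norm at most $C2^{-k}\min\{1,|\Omega|\}\leq C2^{-k}|\Omega|^\theta$. Hence $\|\Psi_{g,\Omega}\|_p\leq C|\Omega|^\theta$ for all bounded $\Omega$. Proposition~\ref{prop:test} and Lemma~\ref{lem:differences} give $[g]_{\theta,p}<\infty$.
\end{proof}

\begin{remark}
If $f\in S_{N,\theta}$, then $|c_J|\leq C|J|^\theta(1+|x_J|/|J|)^{\theta-N}$. Since $N-\theta>1/r_0$, condition \eqref{eq:besov} holds for some $r<r_0$. Proposition~\ref{prop:besov} therefore recovers the main theorem of \cite{HSZ}, with any integer $d>1/p$, and the semifinite case of Ricard's theorem.

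For $q<1$, the exponent $r=q/(1-q)$ in the weak type estimate of \cite{MS} equals $\theta r_0$. So the hypothesis of that estimate already implies the strong inequality \eqref{eq:H}.
\end{remark}

\begin{remark}
Our proofs use a trace, so they do not cover the type III case of Ricard's theorem. The assumption $\theta<1$ is also needed. It enters through \eqref{eq:wavelet} and through the convergence of $\int_0^1\lambda^{p-q-1}\,d\lambda$, and we make no claim about operator Lipschitz functions.
\end{remark}

\end{document}
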